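\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title{Covering three-coloured graphs of large minimum degree with three monochromatic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We show that if the edges of a graph on $n\ge 254$ vertices of minimum degree at least $\lfloor 5n/6\rfloor-2$ are coloured with three colours, then three monochromatic components cover its vertices. The bound is best possible for each such $n$. This settles the three-colour case of a problem of Bal and DeBiasio, who had predicted a threshold of about $3n/4$.

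For $r$ colours, we show that the threshold for a cover with $r$ components is at least $(1-1/M_r)n-M_r$, where $M_r=\binom{r+1}{\lfloor (r+1)/2\rfloor}$. So the conjecture of Bal and DeBiasio fails for every $r\ge 3$. We also prove a matching upper bound, for all $r$, if no colour has more than two large components.

\noindent \textbf{keywords:} monochromatic component, tree cover, minimum degree
\end{abstract}

\section{Introduction}
\subsection{State of the art}

If the edges of a complete graph are coloured with $r$ colours, then the $r$ monochromatic components\footnote{A monochromatic component is a component of the spanning subgraph formed by the edges of one colour. It may consist of a single vertex. Covering with components is the same as covering with monochromatic trees.} through any fixed vertex cover the vertex set. Bal and DeBiasio~\cite{BD} asked how far completeness can be relaxed to a condition on the minimum degree before $r$ components cease to be enough.

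One obstruction is an independent set of $r+1$ vertices without a common neighbour. Every other vertex can then use distinct colours on its edges to this set, and one can arrange that no two of the $r+1$ vertices share a component. Bal and DeBiasio proposed that this is the worst case (see also~\cite[Conjecture~8.13]{DKMS}).

\begin{conjecture}[Bal and DeBiasio~\cite{BD}]\label{con:BD}
Let $G$ be an $r$-edge-coloured graph on $n$ vertices with $\delta(G)>\frac{r}{r+1}(n-r-1)$. Then $V(G)$ can be covered with $r$ monochromatic components.
\end{conjecture}

They proved the case $r=2$. Gir\~ao, Letzter and Sahasrabudhe~\cite{GLS} strengthened this, for large $n$, to a partition into two monochromatic connected subgraphs.

For $r\ge3$, the best known sufficient condition comes from a variant of the problem in which the components must have distinct colours. This variant was solved for $r\le 3$ in~\cite{GLS}, and in general by Buci\'c, Kor\'andi and Sudakov.

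\begin{theorem}[Buci\'c, Kor\'andi and Sudakov~\cite{BKS}]\label{thm:BKS}
Let $G$ be an $r$-edge-coloured graph on $n$ vertices with $\delta(G)\ge(1-2^{-r})n$. Then $V(G)$ can be covered with monochromatic components of distinct colours.
\end{theorem}

Recently, Di Braccio and Patel~\cite{DP} disproved Conjecture~\ref{con:BD} for large~$r$, using hypergraphs from~\cite{BKS}. They showed that at the conjectured minimum degree, $\Omega(r^2/\log r)$ components may be necessary. This leaves the small cases open. For three colours, the known bounds place the threshold between $3n/4$ and $7n/8$, up to additive constants.

The corresponding three-colour problem for random graphs has been solved. Improving on a result of Kohayakawa, Mendon\c{c}a, Mota and Sch\"ulke~\cite{KMMS}, Brada\v{c} and Buci\'c~\cite{BB} showed that the threshold is $(\log n/n)^{1/4}$. This is the point at which any four vertices acquire a common neighbour, in line with Conjecture~\ref{con:BD}.

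\subsection{Our contribution}

We determine the minimum degree threshold for three colours. In contrast with the random case, it is governed by six vertices, not by four.

\begin{theorem}\label{thm:three}
Let $G$ be a $3$-edge-coloured graph on $n\ge254$ vertices with $\delta(G)\ge\lfloor 5n/6\rfloor-2$. Then $V(G)$ can be covered with three monochromatic components. If $\delta(G)\ge 5n/6-1$, then the same holds for every $n$.
\end{theorem}

The proof is in Section~\ref{sec:three}, apart from one lemma, to which we devote Section~\ref{sec:latin}.

Our second result shows that the bound $\lfloor 5n/6\rfloor-2$ cannot be lowered, and gives a lower bound for any number of colours. Set
\[
M_r:=\binom{r+1}{\lfloor (r+1)/2\rfloor},
\]
so that $M_2=3$, $M_3=6$, $M_4=10$ and $M_5=20$.

\begin{theorem}\label{thm:lower}
For all $r\ge2$ and $n\ge M_r$ there is an $r$-edge-coloured graph $G$ on $n$ vertices with $\delta(G)>(1-1/M_r)n-M_r$ which cannot be covered with $r$ monochromatic components. For $r=3$, this graph has $\delta(G)\ge\lfloor5n/6\rfloor-3$.
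\end{theorem}

We give the construction in Section~\ref{sec:lower}. As $M_r>r+1$ for $r\ge3$, it decides all remaining cases of the conjecture.

\begin{corollary}
For every $r\ge3$, Conjecture~\ref{con:BD} fails for all sufficiently large $n$.
\end{corollary}

Thus Theorem~\ref{thm:lower} gives the true threshold for two and for three colours, up to an additive constant. We are not able to show this for $r\ge4$. We can, however, prove it for all $r$ among colourings with at most two large components in each colour. The graphs of Theorem~\ref{thm:lower} can be chosen to be of this kind, with $s=1$ below.

\begin{theorem}\label{thm:two}
Let $r\ge2$ and $s\ge1$. Let $G$ be an $r$-edge-coloured graph on $n$ vertices in which each colour has at most two components with more than $s$ vertices. If $\delta(G)\ge(1-1/M_r)n+rs$, then $V(G)$ can be covered with $r$ monochromatic components.
\end{theorem}

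We deduce Theorem~\ref{thm:two} in Section~\ref{sec:two} from an inequality for weights on the discrete cube. Open problems are discussed in Section~\ref{sec:conclu}.

\medskip

We shall use the standard translation of such covering problems to hypergraphs (see e.g.~\cite{BKS,DP}). Our hypergraphs may have multiple edges, and edges are always counted with multiplicity. To avoid confusion, we call the vertices of a hypergraph \emph{points}. An edge \emph{misses} another edge if the two are disjoint. A \emph{cover} is a set of points meeting every edge.

\begin{lemma}\label{lem:translate}
Let $G$ be an $r$-edge-coloured graph on $n$ vertices which cannot be covered with $r$ monochromatic components. Then there is an $r$-partite $r$-uniform hypergraph with $n$ edges and no cover of size at most $r$, in which each edge misses at most $n-1-\delta(G)$ edges.
\end{lemma}
\begin{proof}
Let the points of the $i$th part be the components of colour $i$. For each vertex of $G$, take the $r$ components containing it as an edge. Covers of this hypergraph are precisely the covers of $G$ with components, and adjacent vertices give intersecting edges.
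\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

In this section and the next, $H$ is a $3$-partite $3$-uniform hypergraph with $n$ edges, each of which misses at most $m$ edges. We refer to the points of the three parts as red, blue and green. We assume that $H$ has no cover of size at most three, that is,
\begin{equation}\label{eq:avoid}
\text{any three points are avoided by some edge.}
\end{equation}
We will bound $n$ in terms of $m$.

Call a set of edges \emph{separated} if no two of them share a blue or a green point.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(a)]
\item No triple of points occurs as an edge more than $m$ times.\label{it:mult}
\item For every set $X$ of at most three red points, there are $4-|X|$ separated edges avoiding $X$.\label{it:konig}
\item Every point lies in at most $3m$ edges.\label{it:degree}
\end{enumerate}
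\end{lemma}
\begin{proof}
By~\eqref{eq:avoid}, some edge misses all copies of a given triple. This gives~\eqref{it:mult}.

For~\eqref{it:konig}, join a blue point to a green point whenever some edge avoiding $X$ contains both. Together with $X$, any vertex cover of the resulting bipartite graph covers $H$, and so it has size at least $4-|X|$. By K\"onig's theorem, the bipartite graph has a matching of this size, which yields the required edges.

By symmetry, it suffices to prove~\eqref{it:degree} for a red point $a$. Take three separated edges avoiding $a$. An edge through $a$ can meet them only in its blue and its green point, so it misses one of them. Hence there are at most $3m$ edges through~$a$.
\end{proof}

We distinguish two cases, according to whether $H$ has three pairwise disjoint edges. If it does not, then $H$ is extremal for the $3$-partite case of Ryser's conjecture. Such hypergraphs were characterised by Haxell, Narins and Szab\'o~\cite{HNS}, and the two triples of edges found at the end of the next proof are a feature of their characterisation. We give a direct argument for the part that we need.

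\begin{lemma}\label{lem:notthree}
If $H$ has no three pairwise disjoint edges, then $n\le5m$ or $n\le 6m-12$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}\eqref{it:konig}, there are four separated edges $f_i=\{a_i,b_i,c_i\}$, $i=1,\ldots,4$, where $a_i$ is red, $b_i$ is blue and $c_i$ is green. Two of them are disjoint unless they have the same red point. So the $a_i$ take at most two values, and up to symmetry there are three cases.

\medskip\noindent\emph{Case 1: $a_1=a_2=a_3=a_4$.}
Every edge avoiding $a_1$ misses at least two of the $f_i$. So there are at most $4m/2$ such edges, and Lemma~\ref{lem:basic}\eqref{it:degree} gives $n\le5m$.

\medskip\noindent\emph{Case 2: $a_1=a_2=a_3\neq a_4$.}
We show that this case does not occur. Call an edge \emph{outer} if it avoids $a_1$. An outer edge meets at most two of $f_1,f_2,f_3$. It meets at most one of them if it contains $b_4$ or $c_4$, and none if it contains both. Since there are no three disjoint edges,
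\begin{equation}\label{eq:outer}
\text{two outer edges that together meet at most two of $f_1,f_2,f_3$ intersect.}
\end{equation}
In particular, every outer edge meets $f_4$.

Let $g,g'$ be separated edges avoiding $a_1$ and $a_4$. Both meet $f_4$, so we may assume that $b_4\in g\setminus g'$ and $c_4\in g'\setminus g$. By~\eqref{eq:outer}, $g$ and $g'$ intersect, and so they have the same red point $a'$. Applying~\eqref{eq:outer} in the same way to a further edge and one of $g,g'$, we see that
\begin{equation}\label{eq:exactlyone}
\text{every outer edge containing exactly one of $b_4,c_4$ contains $a'$.}
\end{equation}

By~\eqref{eq:avoid}, there are an edge $h$ avoiding $a_1,a',b_4$ and an edge $h'$ avoiding $a_1,a',a_4$. Both meet $f_4$, so~\eqref{eq:exactlyone} implies that $h\cap f_4=\{a_4\}$ and $h'\cap f_4=\{b_4,c_4\}$. Thus $h$ and $h'$ are disjoint, contradicting~\eqref{eq:outer}.

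\medskip\noindent\emph{Case 3: $a_1=a_2\neq a_3=a_4$.}
Let $\mathcal R$ be the set of edges avoiding $a_1$ and $a_3$. An edge missing one of $f_1,f_2$ and one of $f_3,f_4$ would give three disjoint edges. So each edge of $\mathcal R$ meets both of $f_1,f_2$, or both of $f_3,f_4$. This means that it contains one of the four pairwise disjoint pairs
\[
\{b_1,c_2\},\quad \{b_2,c_1\},\quad \{b_3,c_4\},\quad \{b_4,c_3\}.
\]
If any two edges of $\mathcal R$ agreed in their red point or in their pair, then all of them would have the same red point, or all would have the same pair. Then $a_1$, $a_3$ and one more point would cover $H$, contrary to~\eqref{eq:avoid}. So there are disjoint edges $g,g'\in\mathcal R$.

If both $g$ and $g'$ met $f_1$ and $f_2$, then $g,g',f_3$ would be pairwise disjoint. Similarly, they do not both meet $f_3$ and $f_4$. Hence we may assume that $g$ meets $f_1,f_2$ and that $g'$ meets $f_3,f_4$. Then each of $f_1,f_2,g$ misses each of $f_3,f_4,g'$.

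Neither $f_1,f_2,g$ nor $f_3,f_4,g'$ have a common point, so it takes four points to meet all six edges. Therefore every edge of $H$ misses at least one of the six, and the six themselves miss three each. Counting these pairs gives $(n-6)+18\le6m$, as desired.
\end{proof}

In the other case we obtain a better leading term.

\begin{lemma}\label{lem:latin}
If $H$ has three pairwise disjoint edges, then $n\le23m/4$.
\end{lemma}

We postpone the proof to Section~\ref{sec:latin}, and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that $G$ cannot be covered with three monochromatic components, and set $m:=n-1-\delta(G)$. By Lemmas~\ref{lem:translate}, \ref{lem:notthree} and~\ref{lem:latin},
\begin{equation}\label{eq:final}
n\le\max\{6m-12,\ 23m/4\}.
\end{equation}
If $\delta(G)\ge\lfloor5n/6\rfloor-2$, then $m\le\lceil n/6\rceil+1\le(n+11)/6$. So $6m-12<n$, and for $n\ge254$ also $23m/4\le(23n+253)/24<n$. If $\delta(G)\ge5n/6-1$, then $m\le n/6$, and both terms in~\eqref{eq:final} are less than $n$, whatever the value of~$n$. Either way we have a contradiction.
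\end{proof}

\section{Proof of Lemma~\ref{lem:latin}}\label{sec:latin}

Let $e_1,e_2,e_3$ be pairwise disjoint edges of $H$. We may assume that $n>5m$.

In each colour, give the point of $e_i$ the name $i$. We write $abc$ for the triple consisting of the red point $a$, the blue point $b$ and the green point $c$. For instance, $e_1=111$.

An edge meeting all of $e_1,e_2,e_3$ is one of the six \emph{permutation triples}. These are the \emph{even} triples $123$, $231$, $312$ and the \emph{odd} triples $132$, $213$, $321$. Two distinct permutation triples are disjoint if they have the same parity, and share exactly one point otherwise. We say that a triple \emph{occurs} if it is an edge of $H$.

\begin{claim}\label{clm:atleast}
At least three permutation triples occur.
\end{claim}
\begin{proof}
At most $3m$ edges miss one of $e_1,e_2,e_3$. So more than $2m$ edges are permutation triples, and the claim follows from Lemma~\ref{lem:basic}\eqref{it:mult}.
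\end{proof}

\begin{claim}\label{clm:atmost}
At most two triples of each parity occur.
\end{claim}
\begin{proof}
By symmetry, suppose that all three even triples occur. Consider one copy of each, together with $e_1,e_2,e_3$. The only triples meeting all even triples are $111$, $222$, $333$ and the odd triples. It follows that every edge which is not an odd triple misses at least two of our six edges: the triples $111,222,333$ miss two of the $e_i$, the even triples miss two even triples, and any other such edge misses some $e_i$ and some even triple. So all but at most $6m/2=3m$ edges are odd triples.

If an odd triple occurs, then it has at most $m$ copies, and it misses all copies of the other two. So at most $2m$ edges are odd triples. Thus $n\le5m$, a contradiction.
\end{proof}

Choose an even and an odd triple that do not occur. After renaming colours and indices, their common point is the red point $3$. Then the only permutation triples that may occur are
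\begin{equation}\label{eq:four}
123,\quad 132,\quad 213,\quad 231.
\end{equation}
We are still free to swap the indices $1$ and $2$, and to swap the colours blue and green. These two operations generate a group acting transitively on the triples in~\eqref{eq:four}. So we may assume that $123$ has the fewest copies among the four, say $t\ge0$. By Claim~\ref{clm:atleast}, the other three occur.

\begin{claim}\label{clm:t}
$t\le m/2$.
\end{claim}
\begin{proof}
By~\eqref{eq:avoid}, there is an edge $g$ avoiding the red points $1$ and $2$ and the blue point $3$. If the green point of $g$ is $3$, then $g$ misses $132$ and $231$. Otherwise, the blue and the green point of $g$ each lie in at most one of the triples in~\eqref{eq:four}, and its red point lies in none. In both cases $g$ misses two of these triples, so $2t\le m$.
\end{proof}

Fix one copy of each of
\[
222,\quad 333,\quad 132,\quad 213,\quad 231,
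\]
and call these the \emph{test edges}. Call the red point $2$ and the blue point $3$ the \emph{test points}. The \emph{score} of an edge is the number of test edges it misses plus the number of test points it contains. By Lemma~\ref{lem:basic}\eqref{it:degree},
\begin{equation}\label{eq:score}
\text{the scores of all edges sum to at most $5m+2\cdot3m=11m$.}
\end{equation}

\begin{claim}\label{clm:score}
The copies of $123$ have score one, and all other edges have score at least two.
\end{claim}
\begin{proof}
Let $e$ be an edge. We may assume that $e$ contains at most one test point.

Suppose that $e$ contains the red point $2$. Then $e$ can meet $333$ and $132$ only in its green point, and so it misses one of them. Similarly, if $e$ contains the blue point $3$, then it misses one of $222$ and $213$. In both cases $e$ has score at least two.

Now suppose that $e$ contains no test point. The remaining points lie in the following test edges.
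\[
\begin{array}{c|c|c|c|c|c|c}
\text{red }1&\text{red }3&\text{blue }1&\text{blue }2&\text{green }1&\text{green }2&\text{green }3\\ \hline
132&333&213&222&231&222,\,132&333,\,213
\end{array}
\]
So $e$ meets at most four test edges, and it meets exactly four if and only if it is $312$ or $123$. As $312$ does not occur, the claim follows.
\end{proof}

By~\eqref{eq:score} and Claim~\ref{clm:score}, we have $2n-t\le11m$. With Claim~\ref{clm:t}, this gives $n\le23m/4$, and Lemma~\ref{lem:latin} is proved.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Our graph has a bounded set of vertices that is hard to cover, and $M_r$ large classes which provide the minimum degree. The bounded set corresponds to two of the hypergraphs $H_{r,t,1}$ of Buci\'c, Kor\'andi and Sudakov~\cite{BKS}, whose lower bound for random graphs already involves a quantity of order $2^r/\sqrt r$. Their passage from hypergraphs to graphs spends one extra colour on the edges among the remaining vertices. The point of our choice of classes is that no extra colour is needed.

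\medskip

Set $p:=\lfloor(r+1)/2\rfloor$ and $q:=r+1-p$. Below, $P$ ranges over the $p$-subsets and $Q$ over the $q$-subsets of $[r]$. Note that
\[
\binom rp+\binom rq=\binom rp+\binom r{p-1}=M_r.
\]
Each vertex of $G$ carries a label in $\{+,-,0\}^r$.
\begin{itemize}
\item For each $P$, there is a vertex $u_P$ whose label is $+$ on $P$ and $0$ elsewhere. There is also a class $A_P$ of vertices whose label is $-$ on $P$ and $+$ elsewhere.
\item For each $Q$, there is a vertex $v_Q$ whose label is $-$ on $Q$ and $0$ elsewhere. There is also a class $B_Q$ of vertices whose label is $+$ on $Q$ and $-$ elsewhere.
\end{itemize}
We call the $M_r$ vertices $u_P$ and $v_Q$ \emph{special}. The other $n-M_r$ vertices are distributed as evenly as possible over the $M_r$ classes, so that each class has at most $k:=\lceil n/M_r\rceil-1$ vertices. Join two vertices if their labels have the same non-zero entry in some position $i$, and give the edge any such $i$ as its colour.

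\begin{claim}
$G$ cannot be covered with $r$ monochromatic components.
\end{claim}
\begin{proof}
In a component of colour $i$ with more than one vertex, all labels have the same non-zero $i$th entry. So no component contains both a vertex $u_P$ and a vertex $v_Q$. Moreover, with each component containing some $u_P$ we can associate an index $i$ which lies in $P$ for all $u_P$ in that component.

Any $r-p$ indices are avoided by some $P$. So at least $r-p+1=q$ components are needed to cover the vertices $u_P$. Likewise, at least $r-q+1=p$ further components are needed for the vertices $v_Q$, and $p+q=r+1$.
\end{proof}

It remains to count non-neighbours. The label of $A_P$ has $p$ entries $-$ and $q-1$ entries $+$, while the label of $B_Q$ has $p-1$ entries $-$ and $q$ entries $+$. In particular, distinct classes have distinct labels. It also follows that $u_P$ is adjacent to all classes except $A_P$, and that $v_Q$ is adjacent to all classes except $B_Q$. So a special vertex has at most $k+M_r-1$ non-neighbours.

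Two non-special vertices are adjacent unless their labels are opposite. So a non-special vertex has at most $k+1$ non-neighbours. Therefore
\[
\delta(G)\ge n-k-M_r>(1-1/M_r)n-M_r.
\]

If $r=3$, then $p=q=2$, so the vertices $u_P$ form a triangle, and so do the vertices $v_Q$. Then every vertex has at most $k+3$ non-neighbours, and $\delta(G)\ge n-k-4=\lfloor5n/6\rfloor-3$. This proves Theorem~\ref{thm:lower}.

\medskip

We remark that if each edge chooses its colour independently and uniformly among the admissible ones, then with probability tending to one as $n\to\infty$, the vertices with a given non-zero $i$th entry are connected in colour $i$, for every~$i$. So for large $n$ we may assume that each colour has exactly two components with more than one vertex. This shows that Theorem~\ref{thm:two} is tight up to an additive term depending only on $r$ and $s$.

\section{Colourings with two large components in each colour}\label{sec:two}

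\subsection{Weights on the cube}

Let $w:\{+,-\}^r\to[0,\infty)$. Consider a partition $[r]=D\cup E\cup F$, where parts may be empty. For $y\in\{+,-\}^E$ and $z\in\{+,-\}^F$, write $w[y,z]$ for the total weight of the $2^{|D|}$ vectors that agree with $y$ on $E$ and with $z$ on $F$.

For an integer $h\ge0$, call $w$ \emph{$h$-light} if
\begin{itemize}
\item $w(x)\le1$ for all $x$, and
\item for every partition with $|F|\ge|D|+h-1$ and every $y\in\{+,-\}^E$, there is a $z\in\{+,-\}^F$ with $w[y,z]\le1$.
\end{itemize}

The next proof splits a function into a maximum and a minimum, in the manner of Kleitman's solution of the Littlewood--Offord problem~\cite{Kle}.

\begin{lemma}\label{lem:cube}
Every $1$-light function on $\{+,-\}^r$ has total weight at most $M_r$.
\end{lemma}
\begin{proof}
Let $W(r,h)$ be the number of walks with $r$ steps $\pm1$ that start at $h$ and never become negative. Then $W(0,h)=1$, and for $r,h\ge1$,
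\[
W(r,0)=W(r-1,1),\qquad W(r,h)=W(r-1,h+1)+W(r-1,h-1).
\]
By the reflection principle, $W(r,1)=W(r+1,0)=M_r$. We show by induction on $r$ that every $h$-light function $w$ has total weight at most $W(r,h)$.

This is clear for $r=0$. For $r\ge1$, let $w_+$ and $w_-$ be the functions on $\{+,-\}^{r-1}$ obtained from $w$ by fixing the last coordinate.

First assume that $h=0$. Taking $D=\{r\}$ and $F=\emptyset$, we see that $w_++w_-\le1$ everywhere. Given a partition of $[r-1]$ with $|F|\ge|D|$, we may add $r$ to $D$ and use that $w$ is $0$-light. This shows that $w_++w_-$ is $1$-light. So the total weight of $w$ is at most $W(r-1,1)=W(r,0)$.

Now assume that $h\ge1$. Given a partition of $[r-1]$ with $|F|\ge|D|+h$, we may again add $r$ to $D$. As $\max\{w_+,w_-\}\le w_++w_-$, it follows that $\max\{w_+,w_-\}$ is $(h+1)$-light. Given a partition of $[r-1]$ with $|F|\ge|D|+h-2$, we add $r$ to $F$ instead. For each $y$ we then obtain a $z$ with $w_+[y,z]\le1$ or $w_-[y,z]\le1$. So $\min\{w_+,w_-\}$ is $(h-1)$-light. The maximum and the minimum together have the same total weight as $w$, which is therefore at most $W(r-1,h+1)+W(r-1,h-1)=W(r,h)$.
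\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Suppose that $G$ cannot be covered with $r$ monochromatic components. For each colour $i$, choose distinct components $K_i^+$ and $K_i^-$ such that every other component of colour $i$ has at most $s$ vertices. (If colour $i$ has only one component, let $K_i^-$ be empty.) Call the other components \emph{small}.

Give each vertex $u$ a label $x(u)\in\{+,-\}^r$, where $x_i(u)=-$ if and only if $u\in K_i^-$. Set
\[
k:=n-1-\delta(G)+rs,
\]
and note that $0<k<n/M_r$. Let $w(x)$ be the number of vertices with label $x$, divided by $k$. The total weight of $w$ is $n/k>M_r$. So by Lemma~\ref{lem:cube}, we reach a contradiction once we show that $w$ is $1$-light.

Let $[r]=D\cup E\cup F$ be a partition with $|F|\ge|D|$, and let $y\in\{+,-\}^E$. Take $K_i^+$ and $K_i^-$ for each $i\in D$, and $K_i^{y_i}$ for each $i\in E$. These are at most $2|D|+|E|\le r$ components, so some vertex $v$ lies in none of them. For $i\in F$, let $z_i$ be the sign opposite to $x_i(v)$.

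Let $U$ be the set of vertices whose label agrees with $y$ and $z$. Observe that
\begin{equation}\label{eq:share}
\text{no $K_i^\pm$ that contains $v$ meets $U$.}
\end{equation}
Indeed, for $i\in D$, neither $K_i^+$ nor $K_i^-$ contains $v$. For $i\in E$, the only one that can meet $U$ is $K_i^{y_i}$, which does not contain $v$. For $i\in F$, the label of $v$ differs in position $i$ from all labels in $U$.

By~\eqref{eq:share}, each vertex of $U$ that is equal or adjacent to $v$ lies in a small component through $v$. There are at most $rs$ such vertices. Hence $|U|\le k$, that is, $w[y,z]\le1$. The special case $D=F=\emptyset$ gives $w(x)\le1$ for all $x$. So $w$ is $1$-light, which proves Theorem~\ref{thm:two}.

\section{Conclusion}\label{sec:conclu}

With Theorems~\ref{thm:three} and~\ref{thm:lower}, the minimum degree needed for a cover with $r$ monochromatic components is known exactly for $r\le3$ and large $n$. For $r\ge4$ and unrestricted colourings it remains open. By Theorems~\ref{thm:BKS} and~\ref{thm:lower}, the proportion of non-neighbours that can be allowed lies between $2^{-r}$ and $1/M_r$, and these bounds differ by a factor of order $\sqrt r$.

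\begin{problem}\label{prob:general}
Let $r\ge4$. Can every $r$-edge-coloured graph on $n$ vertices of minimum degree at least $(1-1/M_r)n$ be covered with $r$ monochromatic components?
\end{problem}

By Theorem~\ref{thm:two}, any construction that improves the leading term of Theorem~\ref{thm:lower} must have three components of linear size in one colour.

\medskip

Our results concern covers, in which the components may overlap. For two colours, asking for disjoint trees does not change the threshold~\cite{GLS}. We do not know whether the same is true for three colours.

\begin{problem}
Can every sufficiently large $3$-edge-coloured graph on $n$ vertices of minimum degree at least $\lfloor5n/6\rfloor-2$ be partitioned into at most three monochromatic trees?
\end{problem}

\end{document}
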